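\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{ExampleNoNumber}{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{S^{d-1}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A sharp threshold for the inverse source problem]{A sharp uniqueness
threshold for the inverse source problem in forward-peaked radiative transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the radiation leaving a homogeneous scattering medium
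determines an isotropic source inside it. If the collision operator has the
eigenvalue $\lambda_l$ on spherical harmonics of degree $l$, uniqueness holds
if and only if $\sum(\lambda_l\lambda_{l+1})^{-1/2}=\infty$. For the angular
fractional Laplacian $(-\Delta_v)^s$ this means $s\le 1/2$. Thus uniqueness
survives the forward-peaked limit of Henyey--Greenstein scattering, but fails
for the Fokker--Planck equation. For nondecreasing eigenvalues we also treat
local data, anisotropic sources and layered media. When the series converges,
every compactly supported source radiates exactly like some smooth source whose
support is disjoint from its own.
\end{abstract}

\maketitle

\section{Introduction}

Whether a source can be found from the light that it emits depends on the model
of propagation. Two elementary models give opposite answers.

\begin{ExampleNoNumber}
Let $\sigma>0$ and let $f\in L^2(\R^d)$ have compact support. Suppose first
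that there is no scattering, and that a solution $u(x,v)$ of
\[
v\cdot\nabla_xu+\sigma u=f(x),\qquad v\in\Sph,
\]
vanishes for large $\abs x$. Then $\hat f(\xi)=(i\xi\cdot v+\sigma)\hat
u(\xi,v)$ with $\hat u$ entire in $\xi$. Hence $\hat f(i\eta)=0$ on every
sphere $\abs\eta=\zeta$ with $\zeta\ge\sigma$, and $f=0$.

In the diffusion approximation the equation is $(\sigma^2-\Delta)u=f$. The same
argument now gives only the sphere $\abs\eta=\sigma$. Indeed, all sources
$f=(\sigma^2-\Delta)g$ with $g\in C_c^\infty(\R^d)$ are invisible from outside.
\end{ExampleNoNumber}

Media such as biological tissue scatter very often and through very small
angles. They are modelled by transport equations in which the direction $v$
diffuses while the position does not. In this paper we decide which of these
equations behave like the first model and which behave like the second.

We now describe the setting. Let $\Omega\subset\R^d$, $d\ge2$, be a nonempty
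bounded open set and write $X=v\cdot\nabla_x$. The stationary transport equation
is
\begin{equation}\label{eq:transport}
Xu+\cL u=f\qquad\text{in }\Omega\times\Sph.
\end{equation}
The collision operator $\cL$ acts in $v$ and accounts for absorption and
scattering. It commutes with rotations, so it multiplies spherical harmonics of
degree $l$ by a number $\lambda_l$. We always assume that the $\lambda_l$ are
real with $\inf_l\lambda_l>0$, and that they do not depend on $x$ unless we say
otherwise. The standard examples are
\begin{align*}
\lambda_l&=\sigma_a+\sigma_s(1-g^l)&&\text{(Henyey--Greenstein, $0<g<1$)},\\
\lambda_l&=\sigma_a+\sigma\,l(l+d-2)&&\text{(Fokker--Planck, see \cite{Po92})},\\
\lambda_l&=\sigma_a+\sigma\,(l(l+d-2))^s&&\text{(fractional, $0<s<1$, cf.\ \cite{AS15})}.
\end{align*}
In the forward-peaked limit $g\to1$, $\sigma_s(1-g)\to\sigma$, the first
sequence tends to $\sigma_a+\sigma l$.

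In the inverse source problem no radiation enters $\Omega$, the outgoing
radiation is measured, and $f$ is to be found. By linearity, uniqueness is a
question about solutions that vanish on all of $\partial\Omega\times\Sph$. We
extend $u$ and $f$ by zero outside $\Omega$. Equations are understood weakly,
the test functions being products of spherical harmonics and test functions of
$x$.

\begin{Definition}
Let $u,f\in L^2(\Omega\times\Sph)$ and let $O\subset\R^d$ be open. We say that
$u$ solves \eqref{eq:transport} \emph{with zero boundary values in $O$} if the
extensions by zero satisfy $Xu+\cL u=f$ in $O\times\Sph$. An isotropic source
$f\in L^2(\Omega)$ is \emph{non-radiating} if there is such a solution with
$O=\R^d$.
\end{Definition}

If $\partial\Omega$ and $u$ are smooth, then by Green's formula the condition
says that the equation holds over $\Omega\cap O$ and that $u=0$ over
$\partial\Omega\cap O$. Two isotropic sources produce the same measurements
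precisely when their difference is non-radiating.

For bounded collision operators the following result is available. It allows
coefficients that depend on $x$ and are not rotation invariant.

\begin{Theorem}[Stefanov and Uhlmann \cite{SU08}]\label{thm:SU}
Let $\Omega$ be smooth and strictly convex, and let
$\cL u=\sigma(x,v)u-\int k(x,v,v')u(x,v')\,dv'$. For an open and dense set of
sufficiently smooth pairs $(\sigma,k)$, the outgoing radiation determines
$f\in L^2(\Omega)$.
\end{Theorem}

The proof treats scattering as a compact perturbation of the attenuated X-ray
transform, which describes the particles that leave without a collision. If
$\lambda_l\to\infty$ there are no such particles, and the method does not apply.
Our main result settles the uniqueness question in a homogeneous medium, with no
restriction on the growth of $\lambda_l$.

\begin{Theorem}\label{thm:main}
The only non-radiating source is $f=0$ if and only if
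\begin{equation}\label{eq:criterion}
\sum_{l=0}^\infty\frac1{\sqrt{\lambda_l\lambda_{l+1}}}=\infty.
\end{equation}
If the series converges, every ball in $\Omega$ supports a nonzero smooth
non-radiating source.
\end{Theorem}

For the fractional equation, uniqueness therefore holds if and only if
$s\le1/2$. The Henyey--Greenstein limit lies exactly at the threshold, and there
uniqueness holds however large or optically thick the medium is. For the
Fokker--Planck equation it fails however small $\sigma$ is.

In all the examples above $\lambda_l$ is nondecreasing. In that case
\eqref{eq:criterion} is equivalent to $\sum1/\lambda_l=\infty$, and uniqueness
is a local property. We say that a function has degree at most $m$ if it
contains no spherical harmonics of higher degree.

\begin{Theorem}\label{thm:local}
Let $\lambda_l$ be nondecreasing with $\sum1/\lambda_l=\infty$, and let $H$ be an
open half-space. Suppose that $u$ solves \eqref{eq:transport} with zero boundary
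values in $H$, and that $f$ has degree at most $m$. Then $u$ has degree at most
$m-1$ over $H$. In particular, if $m=0$, then $u$ and $f$ vanish over $H$.
\end{Theorem}

So measurements on a cap of the boundary determine an isotropic source under the
cap, whatever the rest of the medium may be. For $m\ge1$ the conclusion is the
best possible one, since $(X+\cL)p$ has degree at most $m$ whenever $p$ has
degree at most $m-1$.

The local theorem extends the criterion to layered media. Let
$\R^d=C_0\supset C_1\supset\dots\supset C_r=\emptyset$ be closed convex sets.
Suppose that each layer $\Omega_j=\Omega\cap(C_{j-1}\setminus C_j)$ has nonempty
interior and carries its own operator $\cL_j$, with nondecreasing eigenvalues
$\lambda_l^{(j)}>0$. Parallel slabs and nested convex shells are of this form.

\begin{Theorem}\label{thm:layers}
In such a medium, the only non-radiating source is $f=0$ if and only if
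$\sum_l1/\lambda_l^{(j)}=\infty$ for every $j$.
\end{Theorem}

Beyond the threshold, the data determine neither the support nor the
singularities of a source.

\begin{Theorem}\label{thm:mimic}
Let the medium be homogeneous and suppose that the series in
\eqref{eq:criterion} converges. Let $f\in L^2(\Omega)$ have compact support
$K\subset\Omega$, and let $U\subset\Omega$ be an open neighbourhood of $K$. Then
there is $f'\in C_c^\infty(U\setminus K)$ such that $f-f'$ is non-radiating.
\end{Theorem}

The proofs start from the example. The radii $\zeta$ of the spheres on which
$\hat f(i\eta)$ has to vanish are the reciprocals of the positive spectrum of a
Jacobi matrix $J$, and \eqref{eq:criterion} says that $J$ is not of trace class.
With local data, the values on these spheres are only known to be exponentially
small in a mean weighted by the spectral measure of $J$. We then need lower
bounds for this measure. They come from an energy identity that holds in each
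degree separately. When $J$ is of trace class, we clear the poles of the
resolvent of the transport equation with a Fredholm determinant. This gives a
differential operator of infinite order that produces compactly supported
solutions.

\subsection{Related results and alternative approaches}
The inverse source problem in plane geometry goes back to Larsen \cite{La75}; see
\cite{Ba09} for a survey of inverse transport. Bal and Tamasan \cite{BT07}
recovered the source under a smallness condition on the scattering. Fujiwara,
Sadiq and Tamasan \cite{FST20} removed smallness in the plane for kernels with
finitely many angular Fourier modes. Hubenthal \cite{Hu11} proved a version of
Theorem \ref{thm:SU} with partial data. These results concern bounded collision
operators. Non-uniqueness in the diffusion approximation is discussed in
\cite{WLJ04}. We know of no earlier theorem that decides uniqueness for general
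$L^2$ sources when $\cL$ is unbounded.

Our tools are classical. Expansions in exponential solutions are due to Case
\cite{Ca60}, and the Jacobi matrices that we use appear in Markel's method for
the forward problem \cite{Ma04}. The identity in Lemma \ref{lemma:identity} is
that of Dombrowski and Fricke \cite{DF75}. Lemma \ref{lemma:zeros} is a counting
version of a theorem of Levinson \cite{Le40}. The induction on moments in Section
\ref{section:proofs} follows the proof of the local support theorem for the
Radon transform in \cite{St82}. The test functions in Section
\ref{section:nonradiating} are of Beurling type \cite{Bj66}. There are also
parallels in control theory. A M\"untz condition gives the threshold $s=1/2$ for
the control of the fractional heat equation \cite{MZ06}, and operators of
infinite order are used to parametrize solutions of the heat equation in
\cite{LMR00}.

Unlike Theorem \ref{thm:SU}, our results do not cover general coefficients
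depending on $x$, and they give no stability estimate.

\section{Preliminaries}\label{section:prelim}

We fix notation and recall three standard topics. The letters $c,C$ denote
positive constants that may change from line to line.

\medskip
\noindent{\bf Spherical harmonics.}
We give $\Sph$ its invariant probability measure and write $u=\sum_lu_l$ for the
decomposition by degree. Fix a unit vector $e$ and put $t=v\cdot e$. Separation
of variables splits $L^2(\Sph)$ into an orthogonal sum of \emph{chains}. There is
one chain for each element $Y$ of an orthonormal basis of spherical harmonics on
$S^{d-2}\subset e^\perp$. If $Y$ has degree $k$ (only $k=0,1$ occur when $d=2$),
the chain has an orthonormal basis $(Y_l)_{l\ge k}$, where $Y_l$ is a spherical
harmonic of degree $l$. The recurrence for Gegenbauer polynomials gives
\begin{equation}\label{eq:recurrence}
tY_l=a_lY_{l+1}+a_{l-1}Y_{l-1},\qquad
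a_l^2=\frac{(l+1-k)(l+k+d-2)}{(2l+d)(2l+d-2)}.
\end{equation}
Here $a_{k-1}=0$, and $a_0^2=1/2$ if $d=2$ and $k=0$. All that we need is that,
in each chain,
\begin{equation}\label{eq:al}
a_l>0\quad(l\ge k),\qquad a_l=\tfrac12+O(l^{-2}).
\end{equation}
The chain with $k=0$ consists of the functions of $t$ and begins with $Y_0=1$.

\medskip
\noindent{\bf Jacobi matrices.}
Choose a chain and an initial degree $l_0\ge k$. Renumber the sequences so that
$a_j,\lambda_j$, $j\ge0$, stand for $a_{l_0+j},\lambda_{l_0+j}$. Let $(e_j)$ be
the standard basis of $\ell^2$ and define
\begin{equation}\label{eq:J}
Je_j=b_je_{j+1}+b_{j-1}e_{j-1},\qquad
b_j=\frac{a_j}{\sqrt{\lambda_j\lambda_{j+1}}},\quad b_{-1}=0.
\end{equation}
This operator is bounded and self-adjoint. By \eqref{eq:al}, condition
\eqref{eq:criterion} is equivalent to $\sum b_j=\infty$. The trace norm
satisfies
\begin{equation}\label{eq:trace}
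\sum b_j\le\norm J_1\le2\sum b_j,
\end{equation}
because $b_j=\langle Je_j,e_{j+1}\rangle$ and $J$ is a sum of operators of trace
norm $2b_j$.

The vector $e_0$ is cyclic. Let $\rho$ be its spectral measure. There is a
unitary map $\ell^2\to L^2(\rho)$ which turns $J$ into multiplication by the
variable $\mu$ and sends $e_j$ to the polynomial $P_j$ given by
\begin{equation}\label{eq:P}
b_jP_{j+1}+b_{j-1}P_{j-1}=\mu P_j,\qquad P_0=1.
\end{equation}
The map $e_j\mapsto(-1)^je_j$ conjugates $J$ to $-J$, so $\rho$ is even.

\medskip
\noindent{\bf Laplace transforms.}
Let $h\in L^2(0,T)$ be nonzero and let $F(\zeta)=\int_0^Te^{-\zeta z}h(z)\,dz$.
This function is entire and bounded in $\re\zeta>0$. We use the canonical
factorization in a half-plane and the Paley--Wiener theorem
\cite[Chapter 11]{Du70}. The zeros $\alpha$ of $F$ with $\re\alpha>0$, counted
with multiplicity, satisfy
\begin{equation}\label{eq:blaschke}
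\sum_\alpha\frac{\re\alpha}{1+\abs\alpha^2}<\infty.
\end{equation}
The function $\log\abs{F(iy)}/(1+y^2)$ is integrable, and there is $\tau\ge0$ such
that for $x>0$
\begin{equation}\label{eq:factorization}
-\log\abs{F(x)}=\tau x-\frac x\pi\int_\R\frac{\log\abs{F(iy)}}{x^2+y^2}\,dy
+\sum_\alpha\log\left|\frac{x+\bar\alpha}{x-\alpha}\right|.
\end{equation}
Moreover $h$ vanishes for $z<\tau$, so that $\tau<T$.

\section{Energy identity and the spectral measure}\label{section:energy}

In this section $\lambda_j$ is nondecreasing. Constants may depend on the chain,
on $l_0$ and on $\lambda_0$. Our aim is to bound $\rho$ from below on short
intervals near the origin.

For real $\mu$ define the energy in degree $j$ by
\[
E_j=b_j^2(P_j^2+P_{j+1}^2)-\mu b_jP_jP_{j+1}.
\]

\begin{Lemma}[Energy identity, cf.\ \cite{DF75}]\label{lemma:identity}
We have $E_0=b_0^2$ and
\[
E_j-E_{j-1}=(b_j^2-b_{j-1}^2)P_j^2,\qquad j\ge1.
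\]
\end{Lemma}

\begin{proof}
The first claim follows from $b_0P_1=\mu$. Substituting \eqref{eq:P} for
$\mu P_j$ gives
\begin{align*}
E_j&=b_j^2P_j^2-b_{j-1}b_jP_{j-1}P_{j+1},\\
E_{j-1}&=b_{j-1}^2P_j^2-b_{j-1}b_jP_{j-1}P_{j+1}.\qedhere
\end{align*}
\end{proof}

Write $R_j=P_j^2+P_{j+1}^2$.

\begin{Lemma}\label{lemma:amplitude}
Suppose that $\abs\mu\le b_j$ for $0\le j\le M$. Then for $0\le i\le j\le M$,
\[
C^{-1}(\lambda_i/\lambda_{j+1})^6\le R_j/R_i\le C(\lambda_{j+1}/\lambda_i)^6,
\]
with $C$ independent of $\mu$ and $M$. Also $1\le R_0\le2$.
\end{Lemma}

\begin{proof}
The hypothesis gives $\frac12R_j\le E_j/b_j^2\le\frac32R_j$ for $j\le M$. Hence,
for $1\le j\le M$, the number $P_j^2$ is bounded both by $2E_j/b_j^2$ and by
$2E_{j-1}/b_{j-1}^2$. If $\kappa=b_j^2/b_{j-1}^2\ge1$, Lemma
\ref{lemma:identity} yields
\[
1\le E_j/E_{j-1}\le1+2(\kappa-1)\le\kappa^2.
\]
If $\kappa\le1$, it yields $1\le E_{j-1}/E_j\le\kappa^{-2}$ in the same way. Thus
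each increment of $\log(E_j/b_j^2)$ is at most six times the corresponding
increment of $\log b_j$ in absolute value. By \eqref{eq:al} the sequence
$\log a_j$ has finite total variation. Since $\lambda_j$ is monotone, the
variation of $\log b$ between $i$ and $j$ is therefore at most
$C+\log(\lambda_{j+1}/\lambda_i)$. This proves the first claim. Finally
$R_0=1+\mu^2/b_0^2$.
\end{proof}

Call $N\in\{2,4,8,\dots\}$ \emph{good} if $\lambda_{4N}\le16\lambda_N$.

\begin{Lemma}\label{lemma:good}
If $\sum1/\lambda_j=\infty$, then $\sum_{N\text{ good}}N/\lambda_N=\infty$.
\end{Lemma}

\begin{proof}
Let $t_k=2^k/\lambda_{2^k}$, $k\ge1$. Cauchy condensation gives
$\sum t_k=\infty$. We always have $t_{k+2}\le4t_k$, and $t_{k+2}\le t_k/4$ if
$2^k$ is not good. Summing over $k\le M$ gives
\[
\frac34\sum_{k\le M}t_k\le t_1+t_2+4\sum_{2^k\text{ good}}t_k.\qedhere
\]
\end{proof}

\begin{Proposition}\label{prop:measure}
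There are $c_0,c_1,C_0>0$ with the following property. If $N$ is good and
$I\subset(0,c_0/\lambda_N]$ is an interval with $\abs I\ge C_0/(N\lambda_N)$,
then
\[
\rho(I)\ge c_1\lambda_N^{-5}\abs I.
\]
\end{Proposition}

\begin{proof}
Choose $c_0$ so that $b_j\ge c_0/\lambda_N$ whenever $N$ is good and $j<4N$. For
$\abs\mu\le c_0/\lambda_N$, Lemma \ref{lemma:amplitude} gives
\begin{equation}\label{eq:bulk}
cR_N\le R_j\le CR_N\quad(N\le j<4N),\qquad
\sum_{j\le3N}P_j(\mu)^2\le CN\lambda_N^6.
\end{equation}
Fix $\mu_0$ in this range. Let $\chi_j$ equal $1$ for $j\le2N$ and $0$ for
$j\ge3N$, and be affine in between. Put $p=\sum_j\chi_jP_j(\mu_0)e_j$. By
\eqref{eq:P}, the $j$th entry of $(J-\mu_0)p$ is
\[
b_j(\chi_{j+1}-\chi_j)P_{j+1}(\mu_0)+b_{j-1}(\chi_{j-1}-\chi_j)P_{j-1}(\mu_0).
\]
It vanishes unless $2N\le j\le3N$, and for those $j$ we have
$b_j,b_{j-1}\le C/\lambda_N$. By \eqref{eq:bulk},
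\[
\norm{(J-\mu_0)p}^2\le\frac{CR_N(\mu_0)}{N\lambda_N^2},\qquad
\norm p^2\ge cNR_N(\mu_0).
\]
Hence $\norm{(J-\mu_0)p}\le\eta\norm p$ with $\eta=C_0/(4N\lambda_N)$, for a
suitable $C_0$.

Let $I_0=(\mu_0-2\eta,\mu_0+2\eta)$ and suppose that $I_0\subset I$. Regard $p$
as the polynomial $\sum\chi_jP_j(\mu_0)P_j(\mu)$. Chebyshev's inequality, the
Cauchy--Schwarz inequality and \eqref{eq:bulk} give
\[
\tfrac34\norm p^2\le\int_{I_0}p^2\,d\rho\le CN\lambda_N^6\norm p^2\rho(I_0).
\]
Thus $\rho(I_0)\ge c\eta\lambda_N^{-5}$. Since $\abs I\ge4\eta$, the interval $I$
contains at least $\abs I/(8\eta)$ disjoint intervals of this kind.
\end{proof}

\section{Uniqueness in one space dimension}\label{section:oned}

We first show that a Laplace transform can be unusually small at many separated
points only if it has many zeros. Let $F$ and $\tau$ be as in Section
\ref{section:prelim}. For $Z\in\{1,2,4,\dots\}$, let $n(Z)$ be the number of
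zeros of $F$ at distance at most $Z/2$ from $[Z,2Z]$. Each of them contributes
at least $c/Z$ to \eqref{eq:blaschke}, and is counted for a bounded number of
values of $Z$. Therefore
\begin{equation}\label{eq:nZ}
\sum_Zn(Z)/Z<\infty.
\end{equation}

\begin{Lemma}\label{lemma:zeros}
For every $\delta>0$ there are $C$ and $Z_0$ with the following property. Let
$Z\ge Z_0$, and let $S\subset[Z,2Z]$ be a set of points at mutual distance at
least $1$ on which $\abs{F(x)}\le e^{-(\tau+\delta)x}$. Then $\#S\le Cn(Z)$.
\end{Lemma}

\begin{proof}
The term containing the integral in \eqref{eq:factorization} is $o(x)$ as
$x\to\infty$, by dominated convergence. If $\abs{x-\alpha}>x/4$, then
\[
\log\left|\frac{x+\bar\alpha}{x-\alpha}\right|
=\frac12\log\Bigl(1+\frac{4x\re\alpha}{\abs{x-\alpha}^2}\Bigr)
\le\frac{Cx\re\alpha}{x^2+\abs\alpha^2}.
\]
By \eqref{eq:blaschke} these zeros also contribute $o(x)$. Thus
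\[
-\log\abs{F(x)}\le\tau x+o(x)
+\sum_{\abs{\alpha-x}\le x/4}\log\frac{3x}{\abs{x-\alpha}}.
\]
Let $n_x(r)$ count the zeros with $\abs{\alpha-x}\le r$. If
$n_x(r)\le\delta r/2$ for all $0<r\le x/4$, the last sum equals
\[
n_x(x/4)\log12+\int_0^{x/4}\frac{n_x(r)}r\,dr\le\frac{\delta x}2.
\]
This is impossible for $x\in S$ once $Z$ is large. So each $x\in S$ has a radius
$r_x\le x/4$ with $n_x(r_x)>\delta r_x/2$. In particular $n_x(r_x)\ge1$, and
$6r_x+1\le(12/\delta+1)n_x(r_x)$.

By the Vitali lemma we can select disjoint closed discs among those with centre
$x$ and radius $r_x$, so that their triples cover $S$. The triple of such a disc
contains at most $6r_x+1$ points of $S$. Adding up gives
$\#S\le(12/\delta+1)n(Z)$.
\end{proof}

\begin{Proposition}\label{prop:oned}
Let $w\in C^1([0,T];\ell^2)$ and $h\in C([0,T])$ satisfy
\[
Jw'+w=he_0,\qquad w(0)=0.
\]
Assume one of the following:
\begin{enumerate}
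\item[(a)] $\sum b_j=\infty$ and $w(T)=0$;
\item[(b)] $\lambda_j$ is nondecreasing and $\sum1/\lambda_j=\infty$.
\end{enumerate}
Then $h=0$ and $w=0$.
\end{Proposition}

\begin{proof}
In $L^2(\rho)$ the equation reads $\mu\,\partial_zw+w=h(z)$. On each set
$\abs\mu\ge\varepsilon$ it is an ordinary differential equation with bounded
coefficients. Hence
\begin{equation}\label{eq:duhamel}
w(z,\mu)=\frac1\mu\int_0^ze^{-(z-z')/\mu}h(z')\,dz'
\qquad\text{for $\rho$-a.e. }\mu\ne0.
\end{equation}
If $\rho$ has an atom at zero, then $w(z,0)=h(z)$. It is therefore enough to
prove that $h=0$. Suppose that $h\neq0$, and let $F$ be its Laplace transform.
We use \eqref{eq:duhamel} with $z=T$ and $\mu<0$. Since $\rho$ is even, we
obtain
\begin{equation}\label{eq:small}
\int_{\mu>0}\mu^{-2}e^{2T/\mu}\abs{F(1/\mu)}^2\,d\rho(\mu)\le\norm{w(T)}^2.
\end{equation}

In case (a), it follows that $F(1/\mu)=0$ for every positive
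$\mu\in\supp\rho$. As $\supp\rho$ is bounded, \eqref{eq:blaschke} shows that
these numbers $\mu$ form a countable set with finite sum. The spectrum of $J$ is
simple and symmetric, so $J$ is of trace class. This contradicts
\eqref{eq:trace}.

Consider case (b). Let $N$ be good, let $Z\ge\lambda_N/c_0$ be a power of two,
and set
\[
\ell=\max\{C_0/(N\lambda_N),\,Z^{-2}\}.
\]
The interval $[1/(2Z),1/Z]$ contains $\lfloor1/(4Z\ell)\rfloor$ intervals of
length $\ell$ separated by gaps of length $\ell$. By Proposition
\ref{prop:measure}, each has measure at least $cZ^{-7}$. By \eqref{eq:small},
each contains a point $\mu$ such that $x=1/\mu$ satisfies
\[
\abs{F(x)}\le CZ^{7/2}e^{-Tx}.
\]
These points $x$ lie in $[Z,2Z]$, at mutual distance at least $\ell Z^2\ge1$.
Apply Lemma \ref{lemma:zeros} with $\delta=(T-\tau)/2$. We find $Z_1$ and $C$,
independent of $N$, such that
\begin{equation}\label{eq:count}
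\Bigl\lfloor\frac14\min\Bigl\{\frac{N\lambda_N}{C_0Z},\,Z\Bigr\}\Bigr\rfloor
\le Cn(Z)\qquad\text{if }Z\ge\max\{Z_1,\lambda_N/c_0\}.
\end{equation}

If $\lambda_j$ is bounded, let $N\to\infty$ in \eqref{eq:count}. This gives
$n(Z)\ge cZ$ for all large $Z$, contrary to \eqref{eq:nZ}.

If $\lambda_j\to\infty$, take for $Z=Z(N)$ the least power of two that is at
least $\lambda_N/c_0$. For large good $N$, \eqref{eq:count} gives
$\min\{N,Z\}\le Cn(Z)$. Since $n(Z)=o(Z)$, this forces $N\le Cn(Z)$. The numbers
$N$ with a given value of $Z(N)$ are distinct powers of two, so their sum is
also at most $Cn(Z)$. Consequently
\[
\sum_{N\text{ good and large}}\frac N{\lambda_N}\le C\sum_Z\frac{n(Z)}Z<\infty,
\]
which contradicts Lemma \ref{lemma:good}.
\end{proof}

\section{Non-radiating sources}\label{section:nonradiating}

Throughout this section the series in \eqref{eq:criterion} converges, and $J$ is
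the matrix \eqref{eq:J} with $k=l_0=0$. By \eqref{eq:trace} it is of trace
class. Since $e_0$ is cyclic, it has infinitely many nonzero eigenvalues. We
write them as $\pm\mu_j$, where $\mu_1>\mu_2>\dots>0$ and $\sum\mu_j<\infty$. Put
\[
D(r)=\prod_{j\ge1}(1+\mu_j^2r^2)=\sum_{k\ge0}D_kr^k.
\]
The coefficients $D_k$ are nonnegative and vanish for odd $k$. On the positive
axis $D$ grows faster than any polynomial, and
\begin{equation}\label{eq:D}
\log D(r)=o(r)\quad(r\to\infty),\qquad D(r+t)\le D(r)^2D(t)^2.
\end{equation}
The first property follows from $\log(1+x^2)\le x$ by dominated convergence. The
second follows from $1+(x+y)^2\le(1+x^2)^2(1+y^2)^2$.

\subsection{Test functions}
Let $\cG$ be the set of $g\in C_c^\infty(\R^d)$ such that
$D(\abs\xi)^M\hat g(\xi)$ is bounded for every $M$. These products are then
also integrable. By \eqref{eq:D}, $\cG$ is closed under multiplication.

\begin{Lemma}\label{lemma:G}
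\begin{enumerate}
\item[(a)] If $K$ is compact and $U\supset K$ is open, there is $\chi\in\cG$
supported in $U$ and equal to $1$ near $K$.
\item[(b)] If $\chi\in\cG$ and $g$ is real-analytic near $\supp\chi$, then
$\chi g\in\cG$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Let $\gamma_j$ be the uniform probability measure on the cube
$[-\sqrt3\mu_j,\sqrt3\mu_j]^d$. The elementary inequality
$(\sin t/t)^2\le(1+t^2/3)^{-1}$ gives
\[
\abs{\hat\gamma_j(\xi)}^2\le(1+\mu_j^2\abs\xi^2)^{-1}.
\]
Choose positive integers $M_j\to\infty$ with $\sum M_j\mu_j<\infty$. Let
$\gamma$ be the convolution, over $j\ge j_0$, of $2M_j$ copies of $\gamma_j$.
This is a probability measure whose support shrinks to the origin as
$j_0\to\infty$, and
\[
\abs{\hat\gamma(\xi)}\le\prod_{j\ge j_0}(1+\mu_j^2\abs\xi^2)^{-M_j}.
\]
For each $M$ we have $M_j>M$ for all but finitely many $j$, so $\gamma\in\cG$.
For $\chi$ we take the convolution of $\gamma$ with the indicator function of a
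small neighbourhood of $K$.

(b) There is $R>0$ such that $\abs{\partial_e^jg}\le Cj!R^{-j}$ on $\supp\chi$
for all $j$ and all unit vectors $e$. Take $e=\xi/\abs\xi$. By the Leibniz rule,
\[
\abs\xi^k\abs{\widehat{\chi g}(\xi)}\le\norm{\partial_e^k(\chi g)}_{L^1}
\le C\sum_{j\le k}\frac{k!\,R^{-j}}{(k-j)!}
\int\abs\eta^{k-j}\abs{\hat\chi(\eta)}\,d\eta.
\]
The function $Q=D^M$ has nonnegative Taylor coefficients. Multiplying by them
and summing over $k$ gives
\[
Q(\abs\xi)\abs{\widehat{\chi g}(\xi)}
\le C\int\sum_{j\ge0}R^{-j}Q^{(j)}(\abs\eta)\,\abs{\hat\chi(\eta)}\,d\eta.
\]
For $r,t\ge0$ we have $Q^{(j)}(r)t^j/j!\le Q(r+t)\le Q(r)^2Q(t)^2$. With
$t=2j/R$ this yields
\[
R^{-j}Q^{(j)}(r)\le2^{-j}Q(2j/R)^2Q(r)^2.
\]
By \eqref{eq:D} the sum over $j$ is at most $CQ(r)^2$, and the integral is
finite.
\end{proof}

\subsection{An operator of infinite order}
For $\xi\in\R^d$ let $B(\xi)=\cL^{-1/2}(\xi\cdot v)\cL^{-1/2}$, acting on
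$L^2(\Sph)$. On the functions of $\xi\cdot v$ its matrix is $\abs\xi J$. Define
\begin{equation}\label{eq:W}
W_0=1,\qquad W_k(\xi)=D_k\abs\xi^k-iB(\xi)W_{k-1}(\xi).
\end{equation}
Because $D_k=0$ for odd $k$, each $W_k$ is a homogeneous polynomial of degree $k$
in $\xi$. Its coefficients are functions of $v$ of degree at most $k$.

\begin{Lemma}\label{lemma:W}
For $\xi\in\R^d$,
\begin{gather*}
\sum_k\norm{W_k(\xi)}_{L^2(\Sph)}\le(1+\mu_1\abs\xi)D(\abs\xi),\\
\sum_kW_k(\xi)=D(\abs\xi)(1+iB(\xi))^{-1}1.
\end{gather*}
\end{Lemma}

\begin{proof}
Let $e$ be a unit vector, and identify the functions of $v\cdot e$ with
$\ell^2$. By \eqref{eq:W}, the vectors $W_k(e)$ are the Taylor coefficients at
$r=0$ of $D(r)(1+irJ)^{-1}e_0$. On the eigenspace of $\pm\mu_j$, the operator
$D(r)(1+irJ)^{-1}$ is multiplication by
\[
(1\mp ir\mu_j)\prod_{j'\ne j}(1+\mu_{j'}^2r^2).
\]
On the kernel of $J$ it is multiplication by $D(r)$. These functions are entire,
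and their Taylor coefficients are bounded in modulus by those of
$(1+\mu_1r)D(r)$. The eigenspaces are orthogonal, so $\norm{W_k(e)}$ obeys the
same bound. Both claims follow by homogeneity.
\end{proof}

For a function $g$ on $\R^d$ put
\[
U_Ng=\lambda_0^{-1/2}\cL^{-1/2}\sum_{k\le N}W_k(-i\nabla)g,\qquad
S_Ng=\sum_{2k\le N}D_{2k}(-\Delta)^kg.
\]
These are differential operators in $x$ with real coefficients. Applying
$\lambda_0^{-1/2}\cL^{1/2}$ to \eqref{eq:W} and summing, we get
\begin{equation}\label{eq:partial}
XU_{N-1}g+\cL U_Ng=S_Ng.
\end{equation}

\begin{Proposition}\label{prop:nonradiating}
Let $g\in\cG$. Then $U_Ng$ and $S_Ng$ converge in $H^p(\R^d;L^2(\Sph))$ for
every $p$. Their limits $u$ and $f$ are supported over $\supp g$, and
\[
Xu+\cL u=f,\qquad\hat f(\xi)=D(\abs\xi)\hat g(\xi).
\]
\end{Proposition}

\begin{proof}
Convergence follows from Lemma \ref{lemma:W} by dominated convergence on the
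Fourier side. Differential operators do not enlarge supports. The equation is
the limit of \eqref{eq:partial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mimic}]
Define $g$ by $\hat g=\hat f/D(\abs\xi)$. We claim that $g$ is real-analytic
outside $K$. Let $\pi$ be the law of a sum of independent exponential random
variables with means $\mu_j^2$. It is a probability measure on $(0,\infty)$ with
\[
\frac1{D(\abs\xi)}=\int e^{-t\abs\xi^2}\,d\pi(t),\qquad\text{so that}\qquad
g=\int e^{t\Delta}f\,d\pi(t).
\]
For complex $x$ near a real point outside $K$, and for $y\in K$, we have
$\re\sum_i(x_i-y_i)^2\ge c>0$. There the heat kernel is holomorphic in $x$ and
bounded uniformly in $t$ and $y$. This proves the claim.

Choose $\chi\in\cG$ supported in $U$ and equal to $1$ on an open set
$V\supset K$. Consider $U_N(\chi g)$ and $S_N(\chi g)$, which are supported over
$\supp\chi$. Over $V$ they agree with $U_Ng$ and $S_Ng$. By Lemma
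\ref{lemma:W}, the latter converge in $H^{-1}(\R^d;L^2(\Sph))$. The limit of
$S_Ng$ is $f$. The limit of $U_Ng$ has Fourier transform
\[
\hat f(\xi)\,\lambda_0^{-1/2}\cL^{-1/2}(1+iB(\xi))^{-1}1,
\]
and it belongs to $L^2$ because $B(\xi)$ is self-adjoint.

Near any point outside $K$, the function $\chi g$ agrees with an element of
$\cG$, by Lemma \ref{lemma:G}. By Proposition \ref{prop:nonradiating}, both
sequences converge there to functions that are smooth in $x$.

The two sequences therefore converge as distributions to functions
$u,f^\flat\in L^2$ supported over $\supp\chi$. By \eqref{eq:partial},
$Xu+\cL u=f^\flat$, so $f^\flat$ is non-radiating. It equals $f$ on $V$ and is
smooth outside $K$. Hence $f'=f-f^\flat$ belongs to $C_c^\infty(U\setminus K)$.
\end{proof}

\section{Uniqueness for the transport equation}\label{section:proofs}

It remains to pass from one space dimension to $d$. Fix a unit vector $e$ and
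write $x=(x',z)$ with $z=x\cdot e$. Let $\Pi$ be the projection onto spherical
harmonics of degree greater than $m$.

\begin{Proposition}\label{prop:moments}
Let $u\in L^2(\R^d\times\Sph)$ have compact support and satisfy
$\Pi(X+\cL)u=0$ for $z<z_*$. Assume one of the following:
\begin{enumerate}
\item[(a)] $z_*=\infty$ and \eqref{eq:criterion} holds;
\item[(b)] $\lambda_l$ is nondecreasing and $\sum1/\lambda_l=\infty$.
\end{enumerate}
Then $u_l=0$ for $z<z_*$ and all $l\ge m$.
\end{Proposition}

\begin{proof}
The operator $X$ raises degrees by at most one. We may thus discard the
components $u_l$ with $l<m$ without affecting the hypothesis, and we must then
show that $u=0$ for $z<z_*$. For a multi-index $\beta$ let
\[
y^\beta(z,v)=\int_{e^\perp}(x')^\beta u(x',z,v)\,dx'.
\]
This function is square integrable and has compact support in $z$. Integration
by parts in $x'$ gives
\[
\Pi\bigl((v\cdot e)\partial_z+\cL\bigr)y^\beta
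=\Pi\sum_{i=1}^{d-1}\beta_iv_i\,y^{\beta-1_i},\qquad z<z_*,
\]
where $1_i$ is the $i$th unit multi-index. We prove by induction on $\abs\beta$
that $y^\beta=0$ for $z<z_*$. At each step, including the first, the right hand
side vanishes.

Let $y$ be the convolution of $y^\beta$ in $z$ with a mollifier supported in
$(-\varepsilon,\varepsilon)$. Fix a chain of order $k$, take $l_0=\max\{k,m\}$,
and renumber as in Section \ref{section:prelim}. The coefficients
$y_j(z)=\langle y(z,\cdot),Y_{l_0+j}\rangle$ form a smooth compactly supported
function with values in $\ell^2$. By \eqref{eq:recurrence},
\[
a_jy_{j+1}'+a_{j-1}y_{j-1}'+\lambda_jy_j=0,\qquad j\ge1,\quad z<z_*-\varepsilon.
\]
This shows that $(\lambda_jy_j)$ is also smooth with values in $\ell^2$ for these
$z$. The same is then true of $w=(\sqrt{\lambda_j}\,y_j)$, and
\[
Jw'+w=he_0,\qquad h:=b_0w_1'+w_0.
\]
We apply Proposition \ref{prop:oned} on an interval that begins to the left of
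the support of $y$. In case (a) it ends to the right of that support. In case
(b) it ends at any point below $z_*-\varepsilon$. In both cases we obtain $w=0$
for $z<z_*-\varepsilon$. The chain was arbitrary and $y$ has no components of
degree less than $m$, so $y=0$ there. Letting $\varepsilon\to0$ completes the
induction.

For almost every $(z,v)$ with $z<z_*$, the compactly supported function
$u(\cdot,z,v)$ is now orthogonal to all polynomials. Hence it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume \eqref{eq:criterion}, and let $f$ be non-radiating with solution $u$.
Proposition \ref{prop:moments}(a) with $m=0$ gives $u=0$, and so $f=0$.

If the series converges, Lemma \ref{lemma:G}(a) provides a nonzero $g\in\cG$
supported in any given ball. The source in Proposition \ref{prop:nonradiating}
is smooth, non-radiating and supported in that ball. It is nonzero because
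$D\ge1$ on the real axis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Write $H=\{x\cdot e<z_*\}$ and apply Proposition \ref{prop:moments}(b) to the
extension of $u$ by zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:layers}]
If the series converges for some $j$, apply Proposition \ref{prop:nonradiating}
to $\cL_j$ in a ball contained in $\Omega_j$. The solution vanishes outside this
ball, so it also solves the equation of the layered medium.

Suppose that all the series diverge, and let $f$ be non-radiating with solution
$u$. We show by induction that $u=0$ outside $C_j$. This is trivial for $j=0$.
Assume it for $j-1$, and let $H$ be an open half-space disjoint from $C_j$. Over
$H$ the function $u$ vanishes outside $\Omega_j$, so $Xu+\cL_ju=f$ there. By
Theorem \ref{thm:local}, $u=0$ over $H$. Since $C_j$ is closed and convex,
countably many such half-spaces cover its complement. For $j=r$ we conclude that
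$u=0$, and hence $f=0$.
\end{proof}

\begin{Remark}
Proposition \ref{prop:moments} remains true if $\cL$ is replaced by
$\sigma(x\cdot e)\cL$, with $\sigma$ measurable and bounded between positive
constants. Indeed, the change of variable $\tilde z=\int_0^z\sigma$ removes
$\sigma$ from the homogeneous equation for $y^\beta$. Thus \eqref{eq:criterion}
also implies uniqueness in such continuously stratified media. We do not know
whether the threshold is the same for $\sigma(x)\cL$ with an arbitrary smooth
positive function $\sigma$.
\end{Remark}

\end{document}
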